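# CANCELLING LOCAL MAXIMA AGAINST NEGATIVE BANDS

Claude

*Autonomous unpublished manuscript*

## §1. INTRODUCTION

Let $\beta\in B_n$ be a braid, $e(\beta)$ its exponent sum, and $\hat\beta\subset S^3$ its closure. A *positive band* is a conjugate of $\sigma_1$, and $\beta$ is *quasipositive* if it is a product of positive bands. Rudolph [14] identified the closures of such braids with the closed braids of algebraic functions without poles, and asked how to recognize them knot-theoretically.

There is a natural candidate for an answer. Write $\chi_4(L)$ for the largest Euler characteristic of a smooth oriented surface in $B^4$ with boundary $L$ and no closed components. The slice-Bennequin inequality [16] says that
$$\chi_4(\hat\beta)\le n-e(\beta),\tag{1}$$
with equality when $\beta$ is quasipositive. Does equality force quasipositivity? For knots and links this is [6, Question 7.3] and part of [11, Problem 1.70]. Iida and Suzuki [10] have settled the analogue for Seifert surfaces, and Breen and Zupan [4] have answered yes for knots bounding "star-shaped" ribbon disks. The surfaces in both results have no local maxima.

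I do not settle the question in general. I prove that the answer is yes for surfaces of any genus, with any number of local maxima, provided that the surface can be braided with all its negative branch points in one fibre. Under that hypothesis each maximum cancels a negative branch point.

Regard $B_n$ as a subgroup of $B_{n+r}$ as usual. A *presentation of $\beta$ with $r$ extra strings and $k$ negative bands* is an equation
$$\beta\,q_1\cdots q_k=p_1\cdots p_l\quad\text{in }B_{n+r},\tag{2}$$
where the $p_i$ and $q_j$ are positive bands, and every orbit of the group generated by their transpositions meets $\{1,\dots,n\}$. In §2 we see that (2) describes a surface with $r$ local maxima, and that equality holds in (1) exactly when $\beta$ has a presentation with $k=r$.

Call a braid a *forest with $k$ edges* if it is conjugate to $\sigma_{i_1}\cdots\sigma_{i_k}$ with $i_1<\dots<i_k$. Any single positive band is a forest, and so is a product of half-twists along disjoint arcs, however complicated the arcs may be.

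In §3 we solve a non-linear $\bar\partial$-equation, by Chirka's method [5], to find a graph that misses the surface. In §4 we make that graph the axis $w=0$, apply a symplectic version of the map $(z,w)\mapsto(zw,w)$, and braid the result again by the method of Orevkov [13] and Boileau–Orevkov [1]. The outcome is this.

**THEOREM.** *Suppose $\beta\in B_n$ has a presentation (2) in which $q_1\cdots q_k$ is a forest. Then $k\ge r$, and there is a forest $\delta\in B_n$ with $k-r$ edges such that $\beta\delta$ is quasipositive in $B_n$. In particular, if the surface described by (2) attains the bound (1), then $\beta$ is quasipositive.*

The case $k=r=1$ already extends the closest earlier result, Orevkov's theorem [13] that $\beta\sigma_n$ is quasipositive only if $\beta$ is. One may replace $\sigma_n$ by *any* positive band that moves the new string, although the two closed braids then need not be isotopic links. Also, if a negative stabilization of $\beta$ is a product of bands only one of which is negative, then $\beta$ is quasipositive.

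The paper ends with an example showing that the first assertion of the theorem fails badly without the forest hypothesis. There are $3$-braids which close to knots of slice genus at most $3$, yet need arbitrarily many negative bands in $B_3$.

## §2. PRESENTATIONS AND SURFACES

A word of $b$ bands, of either sign, in $B_N$ determines a *braided surface* in $B^4$. It is made of $N$ disks and $b$ bands and is bounded by the closure of the word. Its components correspond to the orbits of the group generated by the transpositions of the bands. Every ribbon surface is isotopic to a braided surface. For all this see [15].

**LEMMA 1.** *For every $\beta\in B_n$ we have $\chi_4(\hat\beta)=n-e(\beta)-2\min(k-r)$, the minimum being taken over all presentations (2).*

*Proof.* The word $p_1\cdots p_l\,q_k^{-1}\cdots q_1^{-1}$ gives a braided surface bounded by the split union of $\hat\beta$ and an $r$-component unlink $O_r$. Cap off $O_r$ by disks in a collar. The orbit condition says that no closed component is produced. Since $l=e(\beta)+k$, the Euler characteristic is
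$$n+2r-l-k=n-e(\beta)-2(k-r).$$

Conversely, let $F$ realize $\chi_4(\hat\beta)$. Move its local maxima to the top and remove them. What remains is a ribbon surface $F_0$ bounded by the split union of $\hat\beta$ and some $O_t$.

Say that a braid $\alpha\in B_a$ with this closure is *good* if, in some $B_{a+s}$, it is a word in bands whose surface becomes homeomorphic to $F_0$, respecting the labels of the boundary components, when the $s$ extra circles are capped. By [15], some braid is good.

Goodness survives conjugation. It survives stabilization, which adds a disk and a band. It also survives the passage from $\alpha\sigma_a^{\pm1}$ to $\alpha$: append the band $\sigma_a^{\mp1}$, and count string $a+1$ as extra. This splits off a boundary circle and caps it, which leaves the abstract surface unchanged. By Markov's theorem for links with labelled components, $\beta\in B_{n+t}$ is good.

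In the resulting word, move the negative bands to the right, conjugating the positive bands that they pass. This gives a presentation whose surface has Euler characteristic $\chi(F)$. ∎

We shall work over a closed annulus $A\subset\mathbb C$ centred at $0$. A *positive surface* is a smooth compact surface $S\subset A\times\mathbb C$ such that

- the projection $S\to A$ is a branched covering, unbranched near $\partial A$, and
- over a neighbourhood of each branch value, $S$ is a non-singular complex curve.

Away from the branch values, $S$ is locally a disjoint union of graphs of smooth functions $w_i(z)$, called its *sheets*.

An equation $\gamma\delta=p_1\cdots p_l$, with the $p_i$ positive bands, gives a positive surface with one simple branch point for each $p_i$. Its inner closed braid is $\delta^{-1}$ and its outer closed braid is $\gamma$. Its components correspond to the orbits of the group generated by the permutations of $\delta$ and the $p_i$. By adding collars we may move either boundary braid by any isotopy of closed braids.

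Suppose $\delta$ is a forest whose permutation has cycles of lengths $d_1,\dots,d_t$. Then it has $\sum(d_j-1)$ edges, and the closed braid $\delta^{-1}$ can be placed as
$$(w-c_j)^{d_j}=e^{-i\theta},\qquad j=1,\dots,t,$$
where $\theta=\arg z$ and the $c_j$ are far apart. If $\delta=q_1\cdots q_k\in B_N$, then its $N-k$ cycles are exactly the orbits of the transpositions of the $q_j$, because $k$ transpositions have at least $N-k$ orbits.

## §3. A GRAPH THAT MISSES THE SURFACE

Fix $\gamma\in B_m$, a forest $\delta\in B_{m+1}$ with $k$ edges, and an equation $\gamma\delta=p_1\cdots p_l$ in $B_{m+1}$. Assume that *$\{m+1\}$ is not an orbit*. Let $d_1,\dots,d_t$ be the cycle lengths of $\delta$. Represent $\gamma$ by a smooth closed braid $w=\gamma_i(\theta)$, $1\le i\le m$, with $|\gamma_i|<1$.

We use the *similarity principle* [17]: a smooth function $u$ on a disk, satisfying $|u_{\bar z}|\le C|u|$, is a holomorphic function times a continuous function without zeros.

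**LEMMA 2.** *After renumbering the cycles, $d=d_1\ge2$. For every small $\varepsilon>0$ the positive surface of the equation can be placed in $A\times(\mathbb C-\{0\})$, so that its inner closed braid is*
$$w^{d}=e^{-i\theta},\qquad (w-a_j)^{d_j}=\varepsilon^{d_j}e^{-i\theta}\quad(2\le j\le t),\tag{3}$$
*and its outer closed braid is*
$$w=3+\varepsilon\gamma_i(\theta)\quad(1\le i\le m),\qquad w=e^{-i\theta}\quad(\text{string }m+1).\tag{4}$$
*The $a_j$ are distinct, independent of $\varepsilon$, and satisfy $|a_j|\ge3$.*

*Proof.* By Montel's theorem there is a $\rho\in(0,1)$ with the following property. If $2\le b\le m+1$, and $G$ is holomorphic on the unit disk with $G(0)=0$ and with $G^b$ nowhere equal to $1$, then $|G(\zeta)|\le\frac12$ for $|\zeta|\le\rho$. (Such a $G$ omits at least two fixed finite values.)

Put $\eta=\rho^{m+1}$. Choose $c_1,\dots,c_t$ at mutual distances at least $10/\eta$, and define curves
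$$C_j:\ z(w-c_j)^{d_j}=1\quad\text{if }d_j\ge2,\qquad\qquad C_j:\ w=c_j\quad\text{if }d_j=1.$$
Over $|z|\ge\eta$, the curve $C_j$ stays within $1/\eta$ of $c_j$. So there the curves are disjoint, and over each circle they form the closed braid $\delta^{-1}$.

Build $S$ over $\mathbb C-\{0\}$ from three pieces.

- Over $0<|z|\le2$ it is the union of the $C_j$.
- Over $2\le|z|\le3$ it is the positive surface of the equation.
- Over $|z|\ge3$ its sheets are $w=3+\gamma_i(\theta)/|z|$ and, for string $m+1$, $w=0$.

Join the pieces smoothly. Then $S$ is embedded over $|z|\ge\eta$.

*The equation.* Define $h(z,w)=0$ for $|z|\le1$ and at the branch values. Elsewhere put
$$h(z,w)=\sum_i \xi\!\left(\frac{w-w_i(z)}{\tau(z)}\right)\frac{\partial w_i}{\partial\bar z}(z).$$
Here $\xi$ is a bump function supported in the unit disk with $\xi(0)=1$. The smooth positive function $\tau$ is smaller than $\frac12$ and smaller than half the distance between any two sheets.

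The sheets are holomorphic near $|z|=1$ and near the branch values, so $h$ vanishes there and is smooth on $\mathbb C^2$. Every sheet satisfies
$$w_{\bar z}=h(z,w).\tag{5}$$
Moreover $|h|\le C(1+|z|)^{-2}$, and for $|z|\ge3$ we have $h=0$ unless $|w-3|\le1$.

On the Banach space of continuous functions on $\mathbb C$ tending to $0$ at infinity, consider
$$(Ts)(z)=\frac1\pi\iint_{\mathbb C}\frac{h(\zeta,s(\zeta))}{z-\zeta}\,dA(\zeta).$$
By the bound on $h$, the functions $Ts$ are uniformly bounded, equicontinuous, and uniformly small near infinity. So $T$ has relatively compact image. It is continuous, by dominated convergence. Schauder's theorem gives a fixed point $s$. This solves (5), and is smooth by elliptic regularity.

The function $s$ is holomorphic on the unit disk and near the branch values. It is also holomorphic near $\infty$, because it is small there, and $s(\infty)=0$.

*Counting intersections.* Let $W(z)=\prod_i\bigl(s(z)-w_i(z)\bigr)$, a continuous function on $\mathbb{CP}^1-\{0\}$. Locally $W$ is a holomorphic function times a continuous function without zeros. On the punctured unit disk and near the branch values, this is because $W$ is itself holomorphic. Near $\infty$, it is because $W$ is $s$ times a factor tending to $(-3)^m$. Elsewhere, the similarity principle applies to each $s-w_i$, by (5).

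If $W$ vanished identically, then near each unbranched point with $|z|\ge\eta$ the function $s$ would coincide with one sheet. Near $\infty$ that sheet would be $w=0$. The graph of $s$ would then be a one-sheeted component of $S$ containing string $m+1$, contrary to assumption. So the zeros of $W$ are isolated and have positive multiplicities.

On the unit disk put $f_j=z(s-c_j)^{d_j}-1$ if $d_j\ge2$, and $f_j=s-c_j$ if $d_j=1$. Let $\nu$ be the number of indices with $d_j\ge2$. Then $W=z^{-\nu}\prod f_j$ there. Let $Z_j$ count the zeros of $f_j$ in $|z|<1$, and let $Z$ count the zeros of $W$ in $1\le|z|\le\infty$. The argument principle gives
$$Z+\sum_j Z_j=\nu.\tag{6}$$
Since $W(\infty)=0$, we have $Z\ge1$. Hence $Z_j=0$ for some $j$ with $d_j\ge2$. Call this index $1$, and put $d=d_1$.

The function $G(\zeta)=\zeta\,\bigl(s(\zeta^d)-c_1\bigr)$ satisfies $G(0)=0$, and $G^d=f_1(\zeta^d)+1$ is never $1$. By the choice of $\rho$ and the maximum principle,
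$$|s(z)-c_1|\le\frac1{2\rho}\qquad\text{for }|z|\le\eta.\tag{7}$$
Thus $|s-c_j|\ge9/\eta$ on that disk for every $j\ne1$. By Rouché's theorem, each $f_j$ with $j\ne1$ and $d_j\ge2$ has exactly one zero in $|z|<\eta$.

These $\nu-1$ zeros and the zero at $\infty$ exhaust (6). Therefore *the graph of $s$ misses $S$ over $\eta\le|z|<\infty$, and $s$ has a simple zero at $\infty$.*

*Normalization.* Restrict to $\eta\le|z|\le R$ with $R$ large, and replace $w$ by $w-s(z)$. This change is holomorphic near the branch values, so $S$ remains a positive surface. It now misses $w=0$.

On $|z|=\eta$, the curve $C_1$ is at distance $\eta^{-1/d}\ge1/\rho$ from $c_1$. By (7), we can deform $s$ linearly to the constant $c_1$ on that circle without meeting $S$. Shrinking each $C_j$ towards its centre then gives (3), with $a_j=c_j-c_1$.

On $|z|=R$, string $m+1$ is the small loop $-s(z)$, which winds $-1$ times about $0$. The other strings lie within distance $1$ of $w=3$. This closed braid is isotopic to (4).

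Both isotopies avoid $w=0$, and we insert them in collars. ∎

## §4. CANCELLATION

Keep the data of §3. Identify $A$ with $[1,7]\times S^1$, preserving $\theta$ and the orientation, and let $x$ be the first coordinate. For a constant $\lambda>0$ put $y=\lambda|w|^2$ and $\psi=\arg w$. Give $A\times\mathbb C$ the symplectic form
$$\omega=dx\wedge d\theta+dy\wedge d\psi .$$
A surface is *cylindrical* over an $x$-interval if it is the product of that interval with a closed braid.

**LEMMA 3.** *For small $\lambda$ there is a compact symplectic surface $S'\subset A\times\mathbb C$, cylindrical near both ends, with outer closed braid $\gamma\in B_m$ and inner closed braid the inverse of a forest with $k-1$ edges. As a surface with labelled outer boundary, $S'$ is $S$ with the boundary circle of string $m+1$ capped by a disk.*

*Proof.* Take $S$ as in Lemma 2, cylindrical over $[1,3]$ and $[4,7]$. Choose $\varepsilon$ so small that $|d\psi/d\theta|<1$ on the strings of (3) and (4) that involve $\varepsilon$. On the curve $w^d=e^{-i\theta}$ we have $d\psi/d\theta=-1/d>-1$.

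On $S$ the form $dx\wedge d\theta$ is positive except at the branch points, and near those points $dy\wedge d\psi$ is positive. So $S$ is symplectic for small $\lambda$.

Choose a smooth positive function $\mu$ on $[1,7]$, constant near both ends, with $-1\le\mu'\le0$ and with $\mu'=-1$ on $[2,6]$. Define an embedding of $A\times(\mathbb C-\{0\})$ in itself by
$$\Phi(x,\theta,y,\psi)=\bigl(x,\ \theta+\psi,\ y+\mu(x),\ \psi\bigr).$$
Then
$$\Phi^*\omega=\omega+(1+\mu')\,dx\wedge d\psi .$$

Let $S_0$ be $S$ with the cylinder of string $m+1$ removed over $x>5$. Over $[2,6]$ we have $\Phi^*\omega=\omega$. Elsewhere $S_0$ is cylindrical with $d\psi/d\theta>-1$, and $\Phi^*\omega$ restricts to
$$\Bigl(1+(1+\mu')\frac{d\psi}{d\theta}\Bigr)\,dx\wedge d\theta>0 .$$
Hence $\Phi(S_0)$ is symplectic. Since $\theta+\psi$ increases along the strings at both ends, $\Phi(S_0)$ is cylindrical near $x=1$ and $x=7$.

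Over $[4,5]$, string $m+1$ has $\psi=-\theta$ and $y=\lambda$. Its image is
$$\{\theta=0,\ y=\lambda+\mu(x),\ \psi\text{ arbitrary}\}.$$
This is the surface obtained by rotating an arc of the $(x,y)$-plane about $w=0$. Prolong that arc smoothly down to $y=0$, inside the region $5\le x\le6$, $y\le\lambda+\mu(x)$. Do so with $y$ having negative derivative throughout, and with $x$ constant near the end.

Rotating the prolongation gives a smooth disk on which $\omega=dy\wedge d\psi$ does not vanish. The disk misses the other sheets, since they have $y>\lambda+\mu(x)$ there. Let $S'$ be the union of $\Phi(S_0)$ and this disk.

It remains to identify the closed braids. On a small disk about $3$, or about $a_j$, choose a branch of $\psi$. Replacing $\theta$ by $\theta+u\psi$, for $0\le u\le1$, is then an isotopy through closed braids. Adding a constant to $y$ merely moves these disks outwards. So the outer closed braid is $\gamma$, with its components labelled as before, and the small inner clusters keep their types.

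The curve $w^d=e^{-i\theta}$ is given by $\theta=-d\psi$, so its image is given by $\theta=-(d-1)\psi$. It lies over a circle about $w=0$, and all the other clusters lie in disjoint disks outside that circle. The inner closed braid is therefore the inverse of a forest with cycle lengths $d-1,d_2,\dots,d_t$. ∎

The next lemma is the braiding argument of [1] and [13], adapted to an annulus.

**LEMMA 4.** *Let $S'\subset A\times\mathbb C$ be a compact symplectic surface without closed components, cylindrical near both ends, with outer closed braid $\gamma$. Then $\gamma=p'_1\cdots p'_{l'}\,\alpha$, where the $p'_i$ are positive bands and $\alpha$ represents the inner closed braid. The orbits of the permutations of $\alpha$ and the $p'_i$ correspond to the components of $S'$.*

*Proof.* Embed $A$, and a large disk of the $w$-plane, in spheres of equal area. Then $S'\subset M=S^2\times S^2$, and $S'$ misses $H=S^2\times\{\infty\}$.

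Near each end of $A$ choose a compactly supported vector field $X$, tangent to the $w$-planes, such that $\partial_\theta+X$ is tangent to $S'$. Define $J$ there to be standard on the $w$-planes, with $J\partial_x=c(\partial_\theta+X)$. For $v=a\partial_x+bJ\partial_x+v_0$, with $v_0$ vertical, we have
$$\omega(v,Jv)\ge c(a^2+b^2)+|v_0|^2-c\,|X|\,|v_0|\sqrt{a^2+b^2}.$$
So $J$ is tamed by $\omega$ for small $c>0$.

Extend $J$ over the two disks of $S^2-A$, first cutting off $X$ and then using a product structure. Extend it over the middle of $A$ as a tame structure for which $S'$ and $H$ are $J$-holomorphic. This is possible because the tame structures on a symplectic vector space form a contractible set, as do those preserving a given symplectic plane.

By Gromov's theorem ([8]; see [12, §9.4]), $M$ is smoothly fibred by the $J$-holomorphic spheres in the class of $\{z\}\times S^2$, and each meets $H$ once, transversally. Let $\pi:M\to H=S^2$ be this fibration. Over the two disks and over collars of $\partial A$, it is the original projection.

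The original trivializations of $M-H$ over these two regions extend across $A$. Indeed, the group of orientation-preserving diffeomorphisms of $(S^2,\infty)$ retracts to $SO(2)$. So the only obstruction is to extending the induced framing of the normal bundle of $H$, and the product framing does extend.

Both $TS'$ and $\ker d\pi$ are $J$-invariant. In a local conformal parameter $\zeta$ on $S'$ we therefore have
$$\pi_{\bar\zeta}+\kappa\,\overline{\pi_\zeta}=0,$$
with $\kappa$ smooth and $|\kappa|<1$. Normalize $\pi(0)=0$ and put $u=\pi+\kappa\bar\pi$. Then $u_{\bar\zeta}=\kappa_{\bar\zeta}\,\bar\pi$, so $|u_{\bar\zeta}|\le C|u|$.

By the similarity principle, the set where $\pi|S'$ is locally constant is open and closed. It is empty, since every component of $S'$ has boundary. Hence $u=a\zeta^b+O(|\zeta|^{b+1})$ with $a\ne0$.

Thus $\pi|S'$ is an orientation-preserving branched covering with finitely many critical points. At such a point $S'$ is tangent to the fibre, with the same orientation, so the local braid is conjugate to $\sigma_1\cdots\sigma_{b-1}$. The braid monodromy of $S'$ over $A$ now gives the required equation and the description of the orbits. ∎

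Now take a presentation (2) with $r\ge1$, in which $q_1\cdots q_k$ is a forest. Put $m=n+r-1$ and $\gamma=\beta\in B_m$. The orbit of $m+1$ meets $\{1,\dots,n\}$, so Lemmas 2, 3 and 4 apply. They show that $k\ge1$, and that $\beta\delta'$ is a product of positive bands in $B_m$ for some forest $\delta'$ with $k-1$ edges.

Since $S'$ is $S$ with one boundary circle capped, the new orbits are the old ones with $m+1$ deleted. So we have a presentation of the same kind, with $r-1$ extra strings and $k-1$ negative bands. Induction on $r$, together with the Euler characteristic computed in Lemma 1, gives the result announced in §1.

**THEOREM.** *If $\beta\in B_n$ has a presentation with $r$ extra strings whose $k$ negative bands form the inverse of a forest, then $k\ge r$, and $\beta\delta$ is quasipositive for some forest $\delta\in B_n$ with $k-r$ edges. If the corresponding surface attains the slice-Bennequin bound, that is, if $k=r$, then $\beta$ is quasipositive.* ∎

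**COROLLARY 1.** *Let $\beta\in B_n$, and let $\delta\in B_{n+r}$ be a forest each of whose cycles contains exactly one of $1,\dots,n$. Then $\beta\delta$ is quasipositive if and only if $\beta$ is. In particular this holds when $\delta\in B_{n+1}$ is any positive band whose transposition moves $n+1$.*

*Proof.* Such a forest has $r$ edges, and any factorization of $\beta\delta$ into positive bands satisfies the orbit condition. So the theorem applies. The converse is clear. ∎

**COROLLARY 2.** *Let $\beta\in B_n$ and $D=\sigma_n\cdots\sigma_{n+r-1}$. If $\beta D^{-1}\delta$ is quasipositive for some forest $\delta\in B_{n+r}$ with $r$ edges, then $\beta$ is quasipositive.*

*Proof.* If $\beta D^{-1}\delta=P$, then $\beta\delta=P\,\delta^{-1}D\delta$. The group of permutations generated contains the transpositions of $\sigma_n,\dots,\sigma_{n+r-1}$, so this is a presentation with $k=r$. ∎

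*Remarks.* (1) Corollary 1 relates different links. For $\beta=\sigma_1\in B_2$ and $\delta=\sigma_2^3\sigma_1\sigma_2^{-3}$, the closure of $\beta$ is the unknot, while that of $\beta\delta$ is the knot $8_{20}$ of [14].

(2) By Lemma 1, the question of §1, for braids, is exactly the case $k=r$ of the theorem with the forest hypothesis removed. That hypothesis enters through (6) and (7): a graph has only one point in each fibre, so it can pass through only one negative branch point there. When the negative branch points lie in several fibres, the graph may pass through several of them, and it then meets $S$ elsewhere.

I expect the general case to need a further idea. The construction above amounts to blowing up and blowing down, and blowing up does not undo rim surgery [7], which produces non-symplectic surfaces of minimal genus. This is only a heuristic.

(3) When $k>r$, the forest hypothesis certainly cannot be dropped, as the following example shows. The bounded genus of commutators goes back to [3], and counting maps of the kind used below appear in [9].

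*Example 4.1.* In $B_3$ put $u=\sigma_1^2\sigma_2^{-1}$ and $v=\sigma_1^3\sigma_2^{-1}$. For even $N$ put
$$\beta_N=u^Nv^Nu^{-N}v^{-N}\sigma_1\sigma_2 .$$
Then *$\hat\beta_N$ is a knot of slice genus at most $3$, and $\beta_N$ has a presentation with $k-r\le3$. But the least number of negative bands in a presentation without extra strings tends to infinity with $N$.*

Since $u^N$ is a pure braid, $\hat\beta_N$ is a knot. Two saddles remove $\sigma_1\sigma_2$. Three more separate the closure of $u^Nv^Nu^{-N}$ from that of $v^{-N}$. The first of these is the closure of $v^N$, so three further saddles give the closure of $v^Nv^{-N}$, which bounds three disks. The resulting surface has $\chi=-5$, and Lemma 1 gives $k-r\le3$.

For the last assertion, let $B_3$ act, through $PSL_2(\mathbb Z)$, on the planar trivalent tree. Here $\sigma_1$ and $\sigma_2^{-1}$ advance a base oriented edge by a left turn $L$ and a right turn $R$ respectively. An oriented segment in the tree has a sequence of turns. Reading along it, record in order each occurrence of
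$$RLLR,\qquad LRRL,\qquad RLLLR,\qquad LRRRL$$
as $U$, $U^{-1}$, $V$, $V^{-1}$ respectively. This gives an element of the free group on $U$ and $V$. Reversing the segment inverts this element, and cutting the segment at a vertex deletes at most three letters.

Fix a vertex $o$ of the base edge, and let $\Theta(g)$ be the element belonging to the segment $[o,go]$. Let $\|\cdot\|$ be the least number of conjugates of $U^{\pm1},V^{\pm1}$ with a given product. Cutting the tripod on $o$, $go$, $gho$ at its centre gives
$$\|\Theta(gh)^{-1}\Theta(g)\Theta(h)\|\le9 .$$
Also $\Theta(g^{-1})=\Theta(g)^{-1}$ and $\Theta(\sigma_1)=1$. Hence $\|\Theta\|\le18$ on every band, and $\|\Theta\|\le27K$ on every product of $K$ bands of either sign.

On the other hand, $u$ and $v$ have the turn sequences $LLR$ and $LLLR$. So $\Theta(u^N)$ and $\Theta(v^N)$ are at bounded distance from $U^N$ and $V^N$, and $\Theta(\beta_N)$ is at bounded distance from $U^NV^NU^{-N}V^{-N}$.

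The norm of a word is the least number of letters that must be deleted to make it trivial [2]. The surviving letters cancel in non-crossing pairs. In our word, a pair $U,U^{-1}$ would cross a pair $V,V^{-1}$, so at least $2N$ letters must be deleted. Thus $K\ge\frac{2}{27}N-C$ for a constant $C$. Since $e(\beta_N)=2$, the number of negative bands is $(K-2)/2$, which tends to infinity.

## REFERENCES

1. M. BOILEAU and S. YU. OREVKOV: Quasipositivité d'une courbe analytique dans une boule pseudo-convexe. *C. R. Acad. Sci. Paris* **332** (2001), 825–830.
2. M. BRANDENBURSKY, Ś. GAL, J. KĘDRA and M. MARCINKOWSKI: The cancellation norm and the geometry of bi-invariant word metrics. *Glasgow Math. J.* **58** (2016).
3. M. BRANDENBURSKY and J. KĘDRA: Concordance group and stable commutator length in braid groups. *Algebr. Geom. Topol.* **15** (2015).
4. J. BREEN and A. ZUPAN: Convex ribbon disks, quasipositivity, and Lagrangian sliceness. arXiv:2611.05331.
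5. E. M. CHIRKA: On the extension of holomorphic motions. *Dokl. Akad. Nauk* **397** (2004). Expounded in F. GARDINER, Y. JIANG and Z. WANG: Holomorphic motions and related topics, arXiv:0802.2111.
6. J. ETNYRE and J. VAN HORN-MORRIS: Monoids in the mapping class group. *Geom. Topol. Monogr.* **19** (2015).
7. R. FINTUSHEL and R. STERN: Surfaces in 4-manifolds. *Math. Res. Lett.* **4** (1997), 907–914.
8. M. GROMOV: Pseudo holomorphic curves in symplectic manifolds. *Invent. Math.* **82** (1985), 307–347.
9. T. HARTNICK and P. SCHWEITZER: On quasi-outer automorphism groups of free groups and their transitivity properties. *J. Algebra* **450** (2016).
10. N. IIDA and T. SUZUKI: Bennequin-sharp links are strongly quasipositive. arXiv:2611.38740.
11. *K3: A New Problem List in Low-Dimensional Topology* (R. İ. Baykur, R. Kirby and D. Ruberman, eds.). Amer. Math. Soc. (2026).
12. D. MCDUFF and D. SALAMON: *J-holomorphic Curves and Symplectic Topology*, 2nd ed. Amer. Math. Soc. (2012).
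13. S. YU. OREVKOV: Markov moves for quasipositive braids. *C. R. Acad. Sci. Paris* **331** (2000), 557–562.
14. L. RUDOLPH: Algebraic functions and closed braids. *Topology* **22** (1983), 191–202.
15. L. RUDOLPH: Braided surfaces and Seifert ribbons for closed braids. *Comment. Math. Helv.* **58** (1983), 1–37.
16. L. RUDOLPH: Quasipositivity as an obstruction to sliceness. *Bull. Amer. Math. Soc.* **29** (1993), 51–59.
17. I. N. VEKUA: *Generalized Analytic Functions*. Pergamon Press (1962).
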